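\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}

\title{The Trade-off Between Field Size and Global Parities\\
for Partial MDS (PMDS) Erasure Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Partial MDS (PMDS) code protects an $r\times n$ array against $m$ erasures in
every row and $s$ further erasures, using only $s$ global parities. Such codes
need very large fields in general. Small fields suffice with $O(s\log s)$ global
parities. We determine the trade-off between these two extremes when $m$ and
$n-m$ are at least a fixed power of $n$ and there are enough rows. The answer is
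a staircase. For every integer $k\geq1$ and every $0<\eps<1$, the least field
size that permits $(k+\eps)s$ global parities is $n^{\Theta(s^{1/k})}$. Over
fields of polynomial size, $\Theta(s\log s)$ global parities are necessary and
sufficient, so no linear code comes within a constant factor of the $s$ global
parities of a PMDS code. For Sector-Disk (SD) patterns, in contrast, $2s$ global
parities suffice over a field of size $rn$. The lower bound rests on a sumset
growth property of the low-weight words of an arbitrary MDS code.
\end{abstract}

\section{Introduction}
\label{Introduction}

Suppose that data is stored as an $r\times n$ array over $GF(q)$, with one column
per disk. Each row has $m$ local parities, and $h$ global parities involve the
whole array. We want to recover from $m$ erasures in every row together with $s$
more erasures anywhere. This requires $h\geq s$, and the codes with $h=s$ are the
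Partial MDS (PMDS) codes of~\cite{bhh}, also called maximally recoverable local
codes~\cite{ghjy}. Sector-Disk (SD) codes~\cite{pb} handle only the patterns in
which the first $m$ erasures of all rows lie in the same columns.

The main question about these codes is how small the field can be. Blaum, Plank,
Schwartz and Yaakobi~\cite{bpsy} gave constructions over fields of polynomial
size for $s=2$ and every $m$, and pointed to general parameters as the goal. The
best general constructions have
$q=O(\max\{r,n\})^{\min\{s,n-m\}}$~\cite{mk,cmst,gg}. The growing exponent cannot
be avoided: Gopi, Guruswami and Yekhanin~\cite{ggy} proved that
$q=\Omega(rn^{\min\{m+1,s-1\}})$ for fixed $m,s$ and $r\geq s$.

Hence a general construction over a small field must have $h>s$. The conclusion
of~\cite{bpsy} announces ``PMDS-like'' codes with extra redundancy $O(s\log s)$,
and generalized concatenation attains this order with $q=O(\max\{r,n\})$. We know
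of no earlier bound that excludes $h=O(s)$, even over a field of linear size. In
this paper we find how many global parities a given field size requires.

The codes that we study are the following. Throughout, $1\leq m\leq n-2$ and
$s\geq1$.

\begin{defin}
\label{deflike}
Let $\C$ be a linear code of $r\times n$ arrays over $GF(q)$, of dimension at
least $r(n-m)-h$, such that row $i$ of every codeword lies in an $[n,n-m,m+1]$
MDS code $L_i$. We say that $\C$ has $h$ global parities.
\begin{enumerate}
\item $\C$ is $(m;s)$ \emph{PMDS-like} if it corrects any $m$ erasures in each
row together with any $s$ further erasures.
\item $\C$ is $(m;s)$ \emph{SD-like} if it corrects any $m$ erased columns
together with any $s$ further erasures.
\end{enumerate}
\end{defin}

The \emph{excess} of a nonzero word of $L_i$ is its weight minus $m$, and the
zero word has excess $0$. The excess of an array in $L_1\times\cdots\times L_r$
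is the sum of the excesses of its rows. Thus $\C$ is $(m;s)$ PMDS-like if and
only if no nonzero codeword has excess at most $s$.

Our bounds match in the range
\begin{equation}
\label{range}
n^{\gamma}\leq m\leq n-n^{\gamma},\qquad 4s^2\leq r\leq n^{1/\gamma},
\end{equation}
where $\gamma>0$ is any constant. Table~\ref{tab} shows the result for large $n$.
Raising $h$ from $s$ to $1.99s$ changes the exponent of the field size only by a
constant factor, while $2.01s$ global parities reduce it to its square root. A
similar drop occurs at every multiple of $s$.

\begin{table}[ht]
\caption{Optimal $(m;s)$ PMDS-like codes, for fixed $k$ and fixed $0<\eps<1$.}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c|c}
Global parities & $(1+\eps)s$ & $(2+\eps)s$ & $(k+\eps)s$ & $\Theta(s\log s)$\\
\hline
Field size & $n^{\Theta(s)}$ & $n^{\Theta(\sqrt s)}$ & $n^{\Theta(s^{1/k})}$ &
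$n^{\Theta(1)}$
\end{tabular}
\end{table}

Section~\ref{construction} constructs the codes. Section~\ref{sums} proves the
lemmas on a single MDS code that the lower bound needs. Section~\ref{lower}
proves the lower bound, which is the main contribution, and Section~\ref{optimal}
combines the two bounds.

\section{Code Construction}
\label{construction}

Let $\alpha_1,\ldots,\alpha_n$ be distinct field elements. Our parity-check
matrices have the form
\begin{equation}
\label{PC}
H=\left(\begin{array}{c|c|c}
H_0&\cdots&0\\ \hline
\vdots&\ddots&\vdots\\ \hline
0&\cdots&H_0\\ \hline
H_1&\cdots&H_r
\end{array}\right),
\qquad H_0=\bigl(\alpha_j^{\,a}\bigr)_{0\leq a<m,\ 1\leq j\leq n},
\end{equation}
where each $H_i$, $i\geq1$, has $h$ rows. Let $L$ be the Reed--Solomon (RS) code
with parity-check matrix $H_0$. For $c\in L$ and $a\geq0$ put
$\sigma_a(c)=\sum_jc_j\alpha_j^{m+a}$. For a set $A$ of columns put
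$P_A(x)=\prod_{j\in A}(1-\alpha_jx)$.

\begin{lemma}
\label{lsyn}
Let $c\in L$ be nonzero and supported in a set $A$ of $m+e$ columns. There is a
nonzero polynomial $f$ of degree less than $e$ such that
\[
\sum_{j}\frac{c_j}{1-\alpha_jx}=x^m\sum_{a\geq0}\sigma_a(c)x^a
=\frac{x^mf(x)}{P_A(x)}.
\]
In particular, $\sigma_a(c)\neq0$ for some $a<e$.
\end{lemma}
\begin{IEEEproof}
The coefficient of $x^a$ on the left is $\sum_jc_j\alpha_j^a$. It is zero for
$a<m$, and it is not zero for all $a$ because Vandermonde matrices are
invertible. The left side times $P_A$ is a polynomial of degree less than $m+e$.
\end{IEEEproof}

\begin{ex}
\label{exgc}
This is the known generalized concatenated construction (see~\cite{bh}). Let
$q\geq\max\{r,n\}$. For $0\leq a<s$, require the vector
$(\sigma_a(c_1),\ldots,\sigma_a(c_r))$ to lie in an RS code with
$\min\{r,\lfloor s/(a+1)\rfloor\}$ parities. Given a nonzero array of excess at
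most $s$, take the least $a$ for which this vector is nonzero. By
Lemma~\ref{lsyn} every nonzero row has excess greater than $a$. So the vector has
weight at most $s/(a+1)$, and the array is not a codeword. The code is therefore
PMDS-like with $h\leq s(1+\ln s)$.
\end{ex}

If the $\alpha_j$ lie in a subfield, the polynomials $P_A$ have few truncations.
This lets us protect many of the $\sigma_a$ with one block of about $s$ parities.

\begin{theo}
\label{theoPMDS}
Let $Q\geq\max\{r,n\}$ be a prime power, let $q=Q^M$, and let $b,k$ be positive
integers with $b^k\geq s$. There is an $(m;s)$ PMDS-like code over $GF(q)$ with
\[
h=k\left(s+\left\lceil\frac{(b+1)s}{M}\right\rceil\right).
\]
\end{theo}
\begin{IEEEproof}
Take the $\alpha_j$ in $GF(Q)$ and put $h'=h/k$. For $1\leq l\leq k$ and
$c\in L^r$, let $\Sigma_l(c)$ be the vector of all $\sigma_a(c_i)$ with
$1\leq i\leq r$ and $0\leq a<b^l$. Let $Y_l$ be the set of nonzero vectors
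$\Sigma_l(c)$, where $c$ has excess at most $s$ and each nonzero row of $c$ has
excess at least $b^{l-1}$.

Such an array has at most $t=\lfloor s/b^{l-1}\rfloor$ nonzero rows. Their
positions and excesses can be chosen in at most $(r(n-m)+1)^t\leq Q^{2t}$ ways. By
Lemma~\ref{lsyn}, $\Sigma_l(c)$ is then determined by at most $s$ coefficients of
the polynomials $f$ and by at most $t$ residues $P_A\bmod x^{b^l}$. Each residue
has constant term $1$ and coefficients in $GF(Q)$. Hence
\[
|Y_l|\leq q^sQ^{(b^l+1)t}\leq q^sQ^{(b+1)s}\leq q^{h'}.
\]
The set $Y_l$ is closed under nonzero scalars. So a uniformly random matrix with
$h'$ rows annihilates some member of $Y_l$ with probability at most $1/(q-1)<1$.
Let $G_l$ annihilate none, and impose the global checks $G_l\Sigma_l(c)=0$ for
$1\leq l\leq k$.

Let $c\neq0$ have excess at most $s$. The least excess of a nonzero row of $c$
lies in $[b^{l-1},b^l]$ for some $1\leq l\leq k$. Then $\Sigma_l(c)\neq0$ by
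Lemma~\ref{lsyn}. Thus $\Sigma_l(c)\in Y_l$, and $c$ is not a codeword.
\end{IEEEproof}

\begin{ex}
Let $s=100$, with $r$ and $n-m$ large. The PMDS codes of~\cite{cmst,gg} have
$h=100$ and use an extension of degree $100$. Example~\ref{exgc} has $h=482$ and
uses no extension. Theorem~\ref{theoPMDS} with $k=2$ and $b=10$ gives $h=250$
with an extension of degree $44$.
\end{ex}

For SD patterns the erased columns contribute the same factor to every row, and
this factor can be cancelled.

\begin{theo}
\label{theoSD}
For every prime power $q\geq n$ there is an $(m;s)$ SD-like code over $GF(q)$
with $h=s+\lceil s\log_q(rn)\rceil$. In particular, $h\leq2s$ when $q\geq rn$.
\end{theo}
\begin{IEEEproof}
Let $\beta$ generate $GF(q^h)$ over $GF(q)$, and choose
$\omega_1,\ldots,\omega_r\in GF(q^h)$ uniformly at random. The equation
\[
\sum_{i=1}^r\omega_i\sum_{j=1}^n\frac{c_{i,j}}{1-\alpha_j\beta}=0
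\]
gives $h$ global checks over $GF(q)$. Let $c\in L^r$ be nonzero, with row $i$
supported in the disjoint union of $E$ and $A_i$, where $|E|=m$ and
$\sum_i|A_i|\leq s$. By Lemma~\ref{lsyn}, after removing the factor
$\beta^m/P_E(\beta)$ the equation reads
$\sum_i\omega_if_i(\beta)/P_{A_i}(\beta)=0$, where $\deg f_i<|A_i|$. The vector
$(f_i(\beta)/P_{A_i}(\beta))_i$ is nonzero because $h>s$. Whatever $E$ is, it
belongs to one set of at most $(rnq)^s\leq q^h$ vectors, closed under nonzero
scalars. So the code fails to be SD-like with probability at most $1/(q-1)$.
\end{IEEEproof}

\section{Sums of Low-Weight Codewords}
\label{sums}

In this section and the next, logarithms and entropies are to base $m$, and
$\lambda=\log q$. Here we assume that $q\geq m\geq(2J)^{40}$, and $L$ denotes an
arbitrary $[m+J,J,m+1]$ MDS code over $GF(q)$. The \emph{deficiency} of a
nonempty subset $S$ of a vector space or coset $V$ is $\log(|V|/|S|)$. We write
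$aX$ for the sumset $X+\cdots+X$ with $a$ terms.

A \emph{shortening} of a subcode $L'\subseteq L$ is the subspace of all words of
$L'$ that vanish on a given set of coordinates. Let $X_j(L')$ be the union of the
shortenings of $L'$ of dimension at most $j$. We use the following facts.
\begin{itemize}
\item If $L'$ has codimension $\kappa$ in $L$, a word of $X_j(L')$ has at least
$J-\kappa-j$ zeros, so its excess is at most $\kappa+j$.
\item If $L''$ is a shortening of $L'$, then $X_j(L'')\subseteq X_j(L')$.
\item Any set of rows of a systematic generator matrix spans a shortening. Hence
$X_d(L')\subseteq\lceil d/j\rceil X_j(L')$.
\end{itemize}

We first show that two dense sets contain arrays whose difference has small
excess. This is a relative of the blowing-up lemma~\cite{mar}. Distance between
distributions means total variation distance.

\begin{lemma}
\label{lbal}
Let $y$ be uniform on a set $S\subseteq L$ of deficiency at most $\delta$. Let
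$p$ be a positive even integer with $4\delta\leq p<J$, and let $B$ be a uniformly
random set of $J-p$ coordinates. On average over $B$, the restriction $y_B$ is
within distance $1/10$ of uniform.
\end{lemma}
\begin{IEEEproof}
Fix a set $B'$ of fewer than $J-p$ coordinates and a value $v$ of $y_{B'}$. Let
$\mu_v$ be the density of $S$ in the coset $\{c\in L:c_{B'}=v\}$. For each of the
$N\geq m$ coordinates $b\notin B'$, choose $A_b\subseteq GF(q)$ so that
$\Pr(y_b\in A_b\mid v)-|A_b|/q$ equals the distance of $y_b$ from uniform given
$v$. Put
\[
g(c)=\frac1N\sum_{b\notin B'}\bigl(\mathbf{1}[c_b\in A_b]-|A_b|/q\bigr).
\]
For $c$ uniform in the coset, any $p$ of the summands are independent with mean
zero. In the expansion of $g^p$, only the terms with at most $p/2$ distinct
indices can have a nonzero mean. Therefore
\[
\mu_v\,\E[g(y)^p\mid v]\leq\E\,g(c)^p
\leq\binom{N}{p/2}\Bigl(\frac{p}{2N}\Bigr)^p\leq\Bigl(\frac{2J}{m}\Bigr)^{p/2}.
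\]
When $v$ is distributed as $y_{B'}$, we have
$\E[1/\mu_v]\leq|L|/|S|\leq m^{p/4}$. By Jensen's inequality, the distance of
$y_b$ from uniform given $v$ is at most $m^{1/4}\sqrt{2J/m}$ on average over $v$
and $b$. Reveal the coordinates of $B$ one at a time and add these distances. The
total is at most $J\sqrt{2J}\,m^{-1/4}<1/10$.
\end{IEEEproof}

\begin{lemma}
\label{lmeet}
Let $L_1,\ldots,L_N$ be $[m+J,J,m+1]$ codes, and let
$S,S'\subseteq L_1\times\cdots\times L_N$ have deficiencies $\delta,\delta'$. Some
array in $S-S'$ has excess at most $8(\delta+\delta')+16N$.
\end{lemma}
\begin{IEEEproof}
We use induction on $N$, the case $N=0$ being trivial. For an integer $a\geq1$,
let $S_a$ be the set of choices of the first $N-1$ rows whose completions in $S$
have density at least $m^{-a}$ in $L_N$. If $\mu_a$ is the density of $S_a$, then
$m^{-\delta}\leq\sum_a\mu_am^{1-a}$. So for some $a$ we have
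$\mu_a\geq2^{-a}m^{a-1-\delta}$, and $S_a$ has deficiency at most $\delta+1-a/2$.
Choose $a'$ for $S'$ in the same way. By induction, some members of $S_a$ and
$S'_{a'}$ have a difference of excess at most $8(\delta+\delta')+16N-p$, where
$p=4(a+a')$.

It remains to complete them by last rows whose difference has excess at most $p$.
If $p\geq J$, any completions will do. Otherwise apply Lemma~\ref{lbal} to both
sets of completions. For some set $B$ of $J-p$ coordinates, the two distances
from uniform add up to at most $1/5$. Hence two completions agree on $B$.
\end{IEEEproof}

Lemma~\ref{lmeet} spends a constant amount of excess per unit of deficiency. A
single missing dimension has deficiency $\lambda$, so this is too costly for
sparse sets. The rest of the section shows that excess $O(j)$ reduces a
deficiency $\delta$ by about $\sqrt{j\delta}$.

A \emph{random $d$-shortening} of $L'$ is obtained as follows. Start from $L'$.
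While the current space has dimension greater than $d$, choose uniformly a
coordinate that does not vanish on it, and set that coordinate to zero.

\begin{lemma}
\label{lshort}
Let $T$ be a subspace of a subcode $L'\subseteq L$, and let $d<\dim L'$.
\begin{enumerate}
\item If $T$ has codimension $d$ in $L'$, a random $1$-shortening lies in $T$
with probability at most $(J^2/m)^d$.
\item If $T$ has codimension at most $d$ in $L'$, a random $d$-shortening $Z$
satisfies $T+Z=L'$ with probability at least $1-J^2/m$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $Y$ be the current space. Call a step bad if $T\cap Y\neq0$ and the chosen
coordinate vanishes on $T\cap Y$. A nonzero word has fewer than $J$ zeros and
more than $m$ nonzero entries. So each of the at most $J$ steps is bad with
probability at most $J/m$, given the past. As long as $T\cap Y\neq0$, the
codimension of $T\cap Y$ in $Y$ drops by one at a bad step and is unchanged at
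any other step. The event in 1) therefore needs $d$ bad steps, which has
probability at most $\binom Jd(J/m)^d$. The event in 2) holds when no step is
bad.
\end{IEEEproof}

The next lemma is the polynomial argument behind the joints
theorem~\cite{gk,kss,qu,ci}, which grew out of Dvir's work on Kakeya
sets~\cite{dvir}. Lines are affine, and hyperplanes pass through the origin.

\begin{lemma}
\label{ljoints}
Let $P\subseteq GF(q)^\ell$ with $|P|<(q/(2\ell))^\ell$. One can attach a
hyperplane $\Pi(w)$ to each $w\in P$ so that every line contained in $P$ has its
direction in $\Pi(w)$ for at least half of its points $w$.
\end{lemma}
\begin{IEEEproof}
We remove the points of $P$ one at a time. Let $f$ be a nonzero polynomial of
least degree that vanishes on the remaining points. Since
$|P|<\binom{\lfloor q/2\rfloor+\ell}{\ell}$, its degree is at most
$\lfloor q/2\rfloor$. The gradient of $f$ is nonzero at some remaining point $w$.
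Otherwise all partial derivatives of $f$ would be zero by minimality, and $f$
would be a power of a polynomial of smaller degree. Let $\Pi(w)$ be the kernel of
the gradient at $w$, and remove $w$.

If $w$ is among the first $\lceil q/2\rceil$ points removed from a line in $P$,
the corresponding $f$ has more than $\deg f$ zeros on the line. Its restriction
to the line is then the zero polynomial, so the direction of the line lies in
$\Pi(w)$.
\end{IEEEproof}

\begin{lemma}
\label{lfill}
Let $L'\subseteq L$ have dimension $\ell$, let $S\subseteq L'$ be nonempty, and
put $S'=S+X_1(L')$. If $|S'|\leq m^I|S|$ and $d=8\lceil I\rceil+8$, then
\[
|S'+X_d(L')|\geq(2J)^{-\ell}|L'|.
\]
\end{lemma}
\begin{IEEEproof}
Suppose not. Then $d<\ell$, and for every shortening $Z$ of dimension $d$ the
image of $S'$ in $L'/Z$ satisfies the hypothesis of Lemma~\ref{ljoints}. Pulling
back gives hyperplanes $\Pi(w,Z)\supseteq Z$ of $L'$, for $w\in S'$. Every line
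in $S'$ has its direction in $\Pi(w,Z)$ for at least half of its points $w$.
(This is automatic if the direction lies in $Z$.)

Choose independently a uniform $y\in S$, a random $1$-shortening $x$, and random
$d$-shortenings $Z_1,\ldots,Z_d$. Let $w$ be uniform on the line
$y+x\subseteq S'$, and put $\Pi_a=\Pi(w,Z_a)$. On average $x$ lies in at least
$d/2$ of the $\Pi_a$. So with probability at least $1/3$ it lies in at least
$d/4$ of them.

Let $T_a$ be the intersection of $\Pi_1,\ldots,\Pi_{a-1}$. It is independent of
$Z_a$, and $T_a+Z_a=L'$ implies $T_a\not\subseteq\Pi_a$. By
Lemma~\ref{lshort}, the $d$ hyperplanes are linearly independent except with
probability $dJ^2/m\leq1/12$. We can therefore fix $Z_1,\ldots,Z_d$ so that, with
probability at least $1/4$, the $\Pi_a$ are independent and $d/4$ of them contain
$x$.

In this event $x$ lies in one of at most $2^d$ subspaces of codimension $d/4$,
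and these subspaces depend only on $w$. Given $x$, each value of $w$ has
probability at most $1/|S|$. Summing over $w\in S'$ and using Lemma~\ref{lshort}
again gives
\[
\frac14\leq\frac{|S'|}{|S|}\,2^d\Bigl(\frac{J^2}{m}\Bigr)^{d/4}
\leq m^{I-d/8}\leq\frac1m,
\]
a contradiction.
\end{IEEEproof}

We also need Pl\"unnecke's inequality, in the form proved by
Petridis~\cite{pet}. If $S$ and $X$ are finite nonempty subsets of an abelian
group and $|S+X|\leq K|S|$, then some nonempty $S_0\subseteq S$ satisfies
$|S_0+aX|\leq K^a|S_0|$ for all $a\geq1$. We can now prove the key lemma.

\begin{lemma}
\label{lmain}
Let $j\geq1$ be an integer, and let $L'\subseteq L$ have codimension at most $j$.
Let $S$ be a nonempty subset of a finite vector space containing $L'$. Let $D$ be
the average, over $y\in S$, of the deficiency of $S\cap(y+L')$ in $y+L'$. If
$D\geq200\lambda j$, then
\[
|S+X_j(L')|\geq m^{\sqrt{jD}/12}\,|S|.
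\]
\end{lemma}
\begin{IEEEproof}
Assume first that $\delta\geq100j$, and that $S$ is a subset of deficiency at
least $\delta-1$ in a subcode $L''$ of dimension at most $10\delta$. Write
$|S+X_j(L'')|=m^I|S|$. Take $S_0$ from Pl\"unnecke's inequality and apply
Lemma~\ref{lfill} to it. The set $X_1(L'')+X_d(L'')$ lies in $aX_j(L'')$ for
$a=1+\lceil d/j\rceil\leq18+8I/j$. Hence
\[
\delta-1\leq\log\frac{|L''|}{|S_0|}\leq10\delta\log(2J)+18I+\frac{8I^2}{j}.
\]
Recall that $\log(2J)\leq1/40$. If $I\leq\sqrt{j\delta}/8$, the right side is at
most $(\frac14+\frac{18}{80}+\frac18)\delta<\delta-1$. Thus
$I>\sqrt{j\delta}/8$.

Assume next that $S\subseteq L'$ has deficiency $\delta\geq100\lambda j$ in $L'$.
We claim that
\begin{equation}
\label{onecoset}
|S+X_j(L')|\geq\tfrac45\,m^{\sqrt{j\delta}/8}\,|S|.
\end{equation}
Let $p$ be the least even integer with $p\geq8\delta$, so that $p\leq10\delta$.
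If $p\geq J$, the first case applies with $L''=L'$. Otherwise note that $S$ has
deficiency at most $\delta+\lambda j\leq2\delta$ in $L$. By Lemma~\ref{lbal},
there is a set $B$ of $J-p$ coordinates on which a uniform member of $S$ is
within distance $1/10$ of uniform. Split $S$ according to the values on $B$. At
least $4/5$ of $S$ lies in parts of size at most $2|S|q^{-|B|}$. The parts lie in
distinct cosets of $L''=\{c\in L':c_B=0\}$, which has dimension at most $p$ and
size at least $|L'|q^{-|B|}$. So each of these small parts has deficiency at
least $\delta-1$ in its coset. Applying the first case to each of them
gives~(\ref{onecoset}).

In the general case, a deficiency in a coset of $L'$ is at most $\lambda J$. So
at least a fraction $D/(2\lambda J)\geq100/J$ of $S$ lies in cosets where the
deficiency is at least $D/2$. Applying~(\ref{onecoset}) in these cosets, and
using $\sqrt{jD}\geq14$, we obtain
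\[
\log\frac{|S+X_j(L')|}{|S|}\geq\frac{\sqrt{jD/2}}{8}-\log J
\geq\frac{\sqrt{jD}}{12}.
\]
\end{IEEEproof}

\section{A Lower Bound on the Number of Global Parities}
\label{lower}

Let $U_1,\ldots,U_r$ be $J$-dimensional subspaces of $GF(q)^h$. For a subspace
$T$ and a real $\tau>0$, define
\[
\kappa_i(T)=J-\dim(U_i\cap T),\qquad
\kappa(T)=\frac1r\sum_{i=1}^r\kappa_i(T),\qquad
F_\tau(T)=\dim T+\tau\kappa(T).
\]
Since $U_i\cap(T+W)$ contains $(U_i\cap T)+(U_i\cap W)$, we have
\begin{equation}
\label{submod}
F_\tau(T)+F_\tau(W)\geq F_\tau(T+W)+F_\tau(T\cap W).
\end{equation}

The following lemma passes from subspaces to arbitrary sets. It is an entropy
form of the discrete Brascamp--Lieb inequality~\cite{chr}. We prove it by the
standard device of adding two independent copies, as in~\cite{ggmt}. Write $\Ent$
for entropy and $\pi_i$ for the quotient map modulo $U_i$.

\begin{lemma}
\label{lBL}
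Let $y$ be a random vector in $GF(q)^h$ whose distribution is invariant under
translation by a subspace $Z$. Then
\[
\Phi(y):=\Ent(y)+\frac{\tau}{r}\sum_{i=1}^r
\bigl(\lambda J-\Ent(y\mid\pi_iy)\bigr)
\geq\lambda\min_{T\supseteq Z}F_\tau(T).
\]
\end{lemma}
\begin{IEEEproof}
Among the $Z$-invariant distributions that minimize $\Phi$, let $y$ have the
largest entropy. Let $y'$ be an independent copy, let $\alpha\in GF(q)$ be
nonzero, and put $w=y+\alpha y'$. The chain rule gives
\[
2\Ent(y)=\Ent(w)+\Ent(y\mid w),\qquad
2\Ent(\pi_iy)\geq\Ent(\pi_iw)+\Ent(\pi_iy\mid w).
\]
Since $\Phi(y)=\tau\lambda J+(1-\tau)\Ent(y)+\frac\tau r\sum_i\Ent(\pi_iy)$, it
follows that $2\Phi(y)\geq\Phi(w)+\E_w\Phi(y\mid w)$. All distributions on the
right are $Z$-invariant, so $w$ is also a minimizer. Hence
$\Ent(w)\leq\Ent(y)=\Ent(w\mid y')$, and $w$ is independent of $y'$. The
distribution of $y$ is thus invariant under translation by $\alpha(v-v')$, for
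all $\alpha$ and all $v,v'$ in its support. It is therefore uniform on a coset of
a subspace $T\supseteq Z$, and then $\Phi(y)=\lambda F_\tau(T)$.
\end{IEEEproof}

We come to the main result.

\begin{theo}
\label{theolower}
Let $\C$ be an $(m;s)$ PMDS-like code over $GF(q)$ with $h$ global parities. Let
$J$ be a positive integer with $J\leq\min\{s,n-m\}$ and $(2J)^{40}\leq m$. For
$0<\eps<1$, put
\[
A=\lceil1600/\eps\rceil,\qquad\lambda=\log_mq,\qquad K=\lceil A^5\lambda\rceil.
\]
If $k\geq0$ is an integer with $\lceil s/J\rceil K^k\leq\min\{2s,\sqrt r\}$, then
\[
h\geq(1-\eps)(k+1)s.
\]
\end{theo}

The proof shows that the dimension spanned by the global syndromes grows by
nearly $s$ each time the number of rows is multiplied by $K$. If it does not, we
build a codeword of excess at most $s$ on four disjoint sets of rows. One set
covers the few new dimensions. Two sets make the reachable syndromes dense, by
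Lemma~\ref{lmain}. The last set closes the remaining gap, by Lemma~\ref{lmeet}.

\begin{IEEEproof}
An MDS code of dimension at least two and distance $m+1$ has
$q>m$~\cite[Ch.~11]{ms}, so $\lambda\geq1$. Keep only the arrays that vanish
outside the first $m+J$ columns. Each $L_i$ is now an $[m+J,J,m+1]$ code, and
$\C$ is the kernel of a linear syndrome map
$\phi:L_1\times\cdots\times L_r\to GF(q)^h$. As $J\leq s$, this map is injective
on each $L_i$. We identify $L_i$ with its image $U_i$.

For a set $R$ of rows, let $U_R=\sum_{i\in R}U_i$. Let $\rho(N)$ be the average
of $\dim U_R$ over the sets of size $N$. By submodularity of dimension, $\rho$ is
concave. Also $\dim U_R\leq\dim T+\sum_{i\in R}\kappa_i(T)$, so
\begin{equation}
\label{rhoF}
\rho(N)\leq F_N(T)\quad\text{for every subspace }T.
\end{equation}

Put $\theta=(1-\eps)s$ and $t_l=\lceil s/J\rceil K^l$. It suffices to prove that
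$\rho(t_l)\geq(l+1)\theta$ for $0\leq l\leq k$. Fix a systematic basis of each
$L_i$. A combination of $w$ of these basis vectors has excess at most $w$, so any
$s$ of them have independent syndromes. Thus $\dim U_R\geq s$ whenever
$|R|\geq t_0$, which settles $l=0$.

Suppose that $l\geq1$ is the first index for which the claim fails. Write $t=t_l$
and $u=t/K$, so that $\rho(t)<(l+1)\theta$ and $\rho(u)\geq l\theta$. For a
random set $R$ of size $N$ with $2u\leq N\leq t$, concavity gives
\begin{equation}
\label{slope}
\E\,\kappa(U_R)\leq\rho(N+1)-\rho(N)\leq\frac{\rho(N)-\rho(u)}{N-u}
\leq\frac{2s}{N}.
\end{equation}

\emph{Step 1: a subspace common to many rows.}
Let $\tau_0=Au$, and let $W$ minimize $F_{\tau_0}$. Comparing $W$ with $U_R$ for
a random $R$ of size $t$, we get from~(\ref{slope})
\begin{equation}
\label{FW}
F_{\tau_0}(W)\leq\rho(t)+2sA/K\leq l\theta+s.
\end{equation}
By~(\ref{rhoF}), $l\theta\leq F_u(W)=(1-1/A)\dim W+F_{\tau_0}(W)/A$. Therefore
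\begin{equation}
\label{dimW}
\dim W\geq l\theta-2s/A.
\end{equation}

For integers $\nu\geq1$ put $\tau_\nu=t/K^\nu$, so that
$\tau_\nu\leq4^{-\nu}\tau_0$. Every value of $F_{\tau_\nu}$ is at least
$(l-\nu+1)\theta$. This follows from~(\ref{rhoF}) and the choice of $l$ when
$\nu\leq l$, and it is trivial when $\nu>l$. With~(\ref{FW}) it gives
$F_{\tau_\nu}(W)-F_{\tau_\nu}(T\cap W)\leq\nu s$. The same inequality holds for
$\nu=0$ by the choice of $W$. Now~(\ref{submod}) yields
\begin{equation}
\label{key}
F_{\tau_\nu}(T)\geq\dim(T+W)-\nu s\quad\text{for all }T\text{ and all }\nu\geq0.
\end{equation}

\emph{Step 2: covering the new dimensions.}
Choose a random set $R$ of $t$ rows and a random subset $R_1\subseteq R$ of size
$A^2u$. Put $R_0=R\setminus R_1$, $V=U_R$, $W'=W\cap U_{R_1}$ and
$j_0=\lceil s/t\rceil\leq2s/t$. Define the nonnegative quantities
\[
\zeta=\dim V-\dim W',\qquad
\omega=\lambda\bigl(\dim V-\dim U_{R_0}+\tau_0(j_0+\kappa(V))\bigr).
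\]
Inequality~(\ref{key}) with $\nu=0$ and $T=U_{R_1}$ says that
$\dim W-\dim W'\leq\tau_0\kappa(U_{R_1})$. By~(\ref{slope}), the right side has
mean at most $2s/A$. Together with~(\ref{dimW}), this gives
$\E\zeta\leq\theta+4s/A$. By concavity and~(\ref{slope}),
\[
\E\omega\leq\lambda\Bigl(A^2u\cdot\frac{s}{t-u}+Au\cdot\frac{4s}{t}\Bigr)
\leq\frac{3s}{A^3}.
\]
Hence $\E[\zeta+A^2\omega]\leq\theta+7s/A\leq(1-\eps/2)s$. Fix $R$ and $R_1$ so
that
\begin{equation}
\label{choice}
\zeta\leq(1-\eps/2)s,\qquad\omega\leq s/A^2.
\end{equation}

Among the systematic basis vectors of the rows in $R_0$, choose at most $\zeta$
whose span $Z$ satisfies $Z+W'=U_{R_0}+W'$. Then
\begin{equation}
\label{Z}
Z+U_{R_1}=V,\qquad\dim(Z+W)\geq\dim U_{R_0}.
\end{equation}
Every vector of $Z$ is the syndrome of an array of excess at most $\zeta$ on the
rows $R_0$.

\emph{Step 3: growing a dense set of syndromes.}
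Put $V_i=U_i\cap V$ and $j_i=j_0+\kappa_i(V)$. The words of $X_{j_i}(V_i)$ have
excess at most $2j_i$. Let $S\subseteq V$ be a nonempty union of cosets of $Z$,
with deficiency $\Delta>s/A$ in $V$. We look for a new row $i$ such that adding
$X_{j_i}(V_i)$ enlarges $S$ substantially.

Let $y$ be uniform on $S$, and let $D_i$ be the average deficiency of
$S\cap(y+V_i)$ in $y+V_i$. Then
\[
\Ent(y)=\lambda\dim V-\Delta,\qquad
\Ent(y\mid\pi_iy)=\lambda\dim V_i-D_i.
\]
In particular $D_i\leq\Delta$, because $\Ent(\pi_iy)\leq\log|V/V_i|$. Put
$\nu=\lfloor\Delta/(4\lambda s)\rfloor$. Lemma~\ref{lBL}, (\ref{key})
and~(\ref{Z}) give
\[
\lambda\dim V-\Delta+\tau_\nu\Bigl(\lambda\kappa(V)+\frac1r\sum_iD_i\Bigr)
\geq\lambda(\dim U_{R_0}-\nu s).
\]
It follows that
\[
\frac1r\sum_iD_i\geq\frac{\Delta-\lambda\nu s-\omega}{\tau_\nu}
\geq\frac{\Delta}{2\tau_\nu}.
\]
Since $r\geq t^2$, any $2t$ rows contribute at most
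$2\Delta/t\leq\Delta/(4\tau_\nu)$ to this average. The average of the $j_i$ is
$j_0+\kappa(V)\leq\omega/(\lambda\tau_0)$. So outside any prescribed set of at
most $2t$ rows there is a row $i$ with
\[
\frac{D_i}{j_i}\geq\frac{\Delta}{4\tau_\nu}\cdot\frac{\lambda\tau_0}{\omega}
\geq\frac{4^\nu A^2\lambda\Delta}{4s}\geq200\lambda.
\]
Replace $S$ by $S+X_{j_i}(V_i)$, which is again a union of cosets of $Z$ in $V$.
By Lemma~\ref{lmain}, the new deficiency $\Delta'$ satisfies
$\Delta-\Delta'\geq\frac{j_i}{12}\sqrt{D_i/j_i}$. Consequently
\[
2j_i\leq(\Delta-\Delta')\,g(\Delta),\qquad\text{where}\quad
g(x)=\frac{48}{A}\,2^{-\lfloor x/(4\lambda s)\rfloor}\sqrt{\frac{s}{\lambda x}}.
\]

Start from $S=Z$ and repeat this step, always with a new row outside $R$, until
the deficiency is at most $s/A$. The function $g$ is decreasing, so at every
stage the rows used so far satisfy
\begin{equation}
\label{cost}
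\sum2j_i\leq\int_0^\infty g(x)\,dx
\leq\frac{48}{A}\sum_{\nu\geq0}2^{-\nu}\cdot4s=\frac{384s}{A}.
\end{equation}
Each $j_i$ is at least $s/t$, so fewer than $t/2$ rows are used. We can therefore
run the process twice, on disjoint sets of rows outside $R$, without ever
excluding more than $2t$ rows. Let $S$ and $S'$ be the two resulting sets. Both
contain $Z$ and have deficiency at most $s/A$.

\emph{Step 4: a codeword of small excess.}
Since $\dim V\geq s$, the deficiency of $Z$ is at least $\eps s/2>s/A$. Hence
$S\neq Z$, and $S\setminus Z$ has deficiency at most $s/A+1$. By~(\ref{Z}), the
map $\phi$ induces a surjection from $\prod_{i\in R_1}L_i$ onto $V/Z$. So the
preimages of $S\setminus Z$ and $S'$ in this product have the same deficiencies
as these sets have in $V$. Note that $|R_1|\leq2s/A^3$ and $s\geq t/2\geq A^5/2$.
Lemma~\ref{lmeet} gives an array $c$ on the rows $R_1$, of excess at most
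\[
8(2s/A+1)+16|R_1|\leq17s/A,
\]
such that $\phi(c)=y-y'$ with $y\in S\setminus Z$ and $y'\in S'$.

Write $y=z+\phi(a)$ and $y'=z'+\phi(a')$, where $z,z'\in Z$ and the arrays $a,a'$
consist of words added in the two runs. We have $a\neq0$ because $y\notin Z$.
Write $z-z'=\phi(a'')$, where $a''$ is an array of excess at most $\zeta$ on the
rows $R_0$. The four arrays occupy disjoint sets of rows, so $a-a'+a''-c$ is a
nonzero codeword. By~(\ref{choice}) and~(\ref{cost}), its excess is at most
\[
(1-\eps/2)s+(2\cdot384+17)s/A\leq s.
\]
This contradicts the assumption that $\C$ is PMDS-like.
\end{IEEEproof}

\section{Optimal PMDS-like Codes}
\label{optimal}

We now combine Theorems~\ref{theoPMDS} and~\ref{theolower}. In this section we
assume~(\ref{range}), and implied constants may depend on $\gamma$. Let $Q$ be
the least power of two that is at least $\max\{r,n\}$.

\begin{theo}
\label{theostair}
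Fix an integer $k\geq1$ and a real $0<\eps<1$, and let
$2k/\eps\leq s\leq n^{\gamma/40}/2$. The smallest field that admits an $(m;s)$
PMDS-like code with at most $(k+\eps)s$ global parities has size
\[
n^{\Theta(s^{1/k})}.
\]
The constants depend only on $k$, $\eps$ and $\gamma$, and the upper bound holds
in characteristic two.
\end{theo}
\begin{IEEEproof}
Apply Theorem~\ref{theoPMDS} with $b=\lceil s^{1/k}\rceil$ and
$M=\lceil2k(b+1)/\eps\rceil$. It gives $h\leq ks+\eps s/2+k\leq(k+\eps)s$ over a
field of size $Q^M=n^{O(s^{1/k})}$.

Conversely, apply Theorem~\ref{theolower} with $J=s$ and with $(1-\eps)/(2k+2)$
in place of $\eps$. If $K^k\leq s$, it gives $h>(k+\eps)s$. So $K>s^{1/k}$, whence
$\lambda=\Omega(s^{1/k})$. Finally $q=m^\lambda\geq n^{\gamma\lambda}$.
\end{IEEEproof}

\begin{theo}
\label{theolog}
Let $s\geq2$. For every integer $M\geq1$, the least number of global parities of
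an $(m;s)$ PMDS-like code over $GF(Q^M)$ is
\[
\Theta\Bigl(s+\frac{s\ln s}{\ln(2M)}\Bigr).
\]
For every fixed $C$ and every prime power $q$ with $\max\{r,n\}\leq q\leq n^C$,
the least number over $GF(q)$ is $\Theta(s\ln s)$, with constants that also
depend on $C$.
\end{theo}
\begin{IEEEproof}
Theorem~\ref{theoPMDS} with $b=2M$ and $k=\lceil\ln s/\ln(2M)\rceil$ gives
$h\leq4ks$. Example~\ref{exgc} gives the upper bound in the second statement.

We always have $h\geq s$, and $s$ is bounded when $n$ is bounded. So for the
lower bounds we may assume that $n$ is large. Put
$J=\min\{s,\lfloor n^{\gamma/40}/2\rfloor\}$. By~(\ref{range}),
$\ln J=\Omega(\ln s)$. Apply Theorem~\ref{theolower} with $\eps=1/2$ and the
largest $k$ for which $K^k\leq J$. Its hypothesis holds because
$\lceil s/J\rceil J\leq2s\leq\sqrt r$. We obtain $h\geq s\ln J/(2\ln K)$. Here
$K=O(M)$ in the first statement and $K=O(1)$ in the second.
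\end{IEEEproof}

\section{Conclusion}

In the range~(\ref{range}), we have found up to a constant factor how many global
parities are needed to correct all PMDS patterns over a field of a given size.
When $h/s$ is a fixed non-integer, we have also found the order of the exponent
of the field size. The redundancy $O(s\log s)$ mentioned in~\cite{bpsy} is
optimal over every field of polynomial size. Over the same fields, SD patterns
are cheaper by a factor of order $\log s$.

The results have several limits. The lower bound concerns linear codes and
depends on $\log_mq$, so it gives nothing for small fixed $m$, as in RAID~5 and
RAID~6. Its constants are large and have not been optimized. The exponent of the
field size at exactly $h=ks$, $k\geq2$, remains open. The global checks in
Theorems~\ref{theoPMDS} and~\ref{theoSD} are random. They fail with probability
at most $k/(q-1)$ and $1/(q-1)$ respectively, and explicit checks would be of
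interest.

Among related codes over small fields are STAIR codes~\cite{ll}, generalized
concatenated codes~\cite{bh} and multi-erasure locally recoverable
codes~\cite{hys}, all of which give up the PMDS property.
Theorem~\ref{theolower} limits what any such linear scheme with MDS rows can
achieve on the full set of PMDS patterns. The survey~\cite{bg} describes the
work on the case $h=s$.

\end{document}
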